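# Minimax Two-Sample Testing of Weighted Persistence Intensity Functions under Moment Conditions of Every Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two populations of random persistence diagrams can have the same intensity function while differing in the number of features per diagram and in the dependence among them. Han, Kim and Kim (2026) found the minimax separation rate for testing equality of intensities over anisotropic Sobolev balls, under a summability condition on conditional intensities, comparable sample sizes and asymptotic calibration. We determine this rate when the weighted intensities are bounded and the size of a diagram has only a finite $r$th moment. The result covers every $r\ge1$, every smoothness and all sample sizes $n,m$, and the level holds in finite samples. With $\bar s$ the harmonic mean of the smoothness parameters, the rate is $(n\wedge m)^{-\bar s/(2\bar s+1)}$ if and only if $r\ge3$. Three slower regimes appear for $1<r<3$, and at $r=1$ the rate does not tend to zero. We also find the exact order of the cost of unknown smoothness: it is an iterated logarithm when $r\ge3$ or $\bar s<1$, and there is no cost otherwise. The lower bounds are realized by Čech diagrams of planar point clouds.

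## 1 Introduction

Suppose that each subject in two groups contributes a persistence diagram. Do the groups produce, on average, the same number of topological features at each scale? This is a question about the persistence intensity functions $p$ and $q$ of the two populations. The hypothesis $p=q$ leaves the rest of the two laws free. In particular, rare diagrams with many features in one group can balance frequent diagrams with few features in the other.

Han, Kim and Kim (2026), henceforth HKK, gave the first minimax analysis of this problem. For a weight $w$, they test against alternatives in which $w(p-q)$ lies in an anisotropic Sobolev ball, and they obtain the separation rate $(n+m)^{-\bar s/(2\bar s+1)}$. Their theorem assumes $n\asymp m$, bounded death times, a lower bound on the intensities in $L^2$, and the condition
$$
\sum_{\ell}h(\ell)^3\,\|w^2p_\ell\|_\infty\,\mathbb P(Z=\ell)\le N. \tag{1}
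$$
Here $Z$ is an auxiliary variable, $h(\ell)\ge1$ bounds the cardinality of the diagram given $Z=\ell$, and $p_\ell$ is the conditional intensity. Their level is asymptotic. For unknown smoothness they lose an iterated logarithm, and they give no matching lower bound.

We ask how much control of the diagram size is needed, and what happens with less. We replace (1) by a bound on the unconditional intensity and one moment of order $r$. The minimax rate is then $(n\wedge m)^{-1/\kappa}$, with $\kappa$ given in Table 1.

**Table 1.** Here $a=1/\bar s=\frac12(1/s_1+1/s_2)$. When $\iota=1$, unknown smoothness replaces the sample size $n$ by $n/\sqrt{\log\log n}$. When $\iota=0$, it costs only a constant.

| Regime | Range | $\kappa$ | $\iota$ |
|---|---|---|---|
| I | $r\ge3$ | $2+a$ | 1 |
| II | $1<r<3$, $\bar s<1$ | $a+\dfrac{r+1}{r-1}$ | 1 |
| III | $2<r<3$, $\bar s\ge1$ | $2+\dfrac{2a}{r-1}$ | 0 |
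| IV | $1<r\le2$, $\bar s\ge1$ | $\dfrac{(1+a)r}{r-1}$ | 0 |

### 1.1 Related work

**Analysis of persistence intensity functions.** Divol and Chazal (2020) give conditions for an intensity to exist, and Wu, Kim and Rinaldo (2024) study its estimation. Pegoraro and Beraha (2026) consider regression of weighted intensities on covariates.

**Testing methods using persistence diagrams.** The closest work is HKK, from which we take the hypotheses, the weights and the smoothness classes. Bagchi, Majhi, Mitra and Virk (2026) develop tests and minimax bounds for fixed Hilbert embeddings of diagrams of bounded cardinality.

**Nonparametric two-sample tests.** The classical rates go back to Ingster (1993), and the iterated-logarithm cost of adaptation to Spokoiny (1996) and Ingster (2000). Two-sample results for densities include Arias-Castro, Pelletier and Saligrama (2018), Kim, Balakrishnan and Wasserman (2022), Schrab et al. (2023) and Li and Yuan (2024). Kim (2026) proves an adaptive lower bound for Hölder densities. Fromont, Laurent and Reynaud-Bouret (2013) treat Poisson processes. In all these models the null forces the two laws to coincide.

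Without that property, Blanchard and Fermanian (2021) give nonasymptotic mean tests for Gaussian or bounded data. Li, Chen, Wang and Yu (2023) find phase transitions caused by heavy tails in change point testing. Our main statistic combines the sample splitting of Kim and Ramdas (2024) and Shekhar, Kim and Ramdas (2022) with an exponential bound of the kind used by Bercu and Touati (2008) and Catoni (2012).

### 1.2 Our contributions

First, we prove the rate of HKK on a larger model, with finite-sample level and arbitrary sample sizes. Death times may be unbounded, intensities may be arbitrarily small, and (1) is weakened to a third moment condition.

Second, we show that the third moment is the exact threshold, and we obtain matching upper and lower bounds for every lower order.

Third, we determine the adaptive rate in all four regimes. This shows that the iterated logarithm in HKK cannot be removed. For $r>3$, a range that contains their model, we also attain the adaptive rate with an asymptotically valid test that uses no model constants.

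The main difficulty lies in the third part. Under these moment conditions the quadratic statistic has only polynomial tails, so a Bonferroni correction would cost a power of $\log n$. We avoid this loss with a maximal inequality that controls the conditional variance at all bandwidths at once.

### 1.3 Organization

Section 2 sets out the model and Section 3 defines the statistics. Section 4 gives the level and the minimax rates. Section 5 describes the point clouds behind the lower bounds, and Section 6 treats unknown smoothness. The proofs are in the Supplementary Material.

## 2 Preliminaries

### 2.1 Persistence intensity functions

Fix $M\in(0,\infty]$ and let $\Omega=\{(b,d):0\le b<d<M\}$. A persistence diagram $D$ is a locally finite counting measure on $\Omega$, and sums over $z\in D$ count multiplicity. A random diagram has intensity $p$ if $\mathbb E D(B)=\int_Bp$ for all Borel sets $B$. Functions on $\Omega$ are extended by zero to $\mathbb R^2$. For a function $g$ and a set $B$ we write $g(B)=\int_Bg$.

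### 2.2 Assumptions

Let $w$ and $u$ be continuous positive functions on $\Omega$ with $u\ge w$, and put $v=w^2/u$. The function $w$ is the weight, and $u$ measures the size of a diagram through
$$
S(D)=\sum_{z\in D}u(z),\qquad S'(D)=\sum_{z\in D}v(z)\le S(D).
$$
If $w$ is bounded, we may take $u$ constant, and then $S$ is proportional to the cardinality. The choice $u=w$ gives the total weighted persistence and allows infinite diagrams.

For $r\ge1$ and $N,K>0$, let $\mathcal P_r=\mathcal P_r(N,K)$ be the set of laws that have an intensity $p$ and satisfy:

- **(M1)** $vp\le N$ almost everywhere.
- **(M2)** $\mathbb E S^r\le K$ if $r<3$, and $\mathbb E[S^{r-1}S']\le K$ if $r\ge3$.

The bound $\mathbb ES^r\le K$ implies (M2) for every $r$, and the laws used in our lower bounds satisfy it. The rates are therefore the same under this plain moment condition. No assumption is made on the dependence within a diagram.

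**Remark 2.1 (The model of HKK).** Let $\mathcal P(M,N,L)$ be the class of HKK. It requires $M<\infty$, a bounded weight, $\|w^2p\|_2\ge L$ and (1), and its diagrams come from filtrations of point clouds. Take $u\equiv u_0:=\|w\|_\infty$. Then (1) gives $w^2p\le N$ and
$$
\mathbb E[S^3S']\le u_0^2\sum_\ell h(\ell)^3\,\mathbb P(Z=\ell)\int w^2p_\ell\le u_0^2NM^2/2 .
$$
Hence $\mathcal P(M,N,L)\subset\mathcal P_4(N/u_0,\ u_0^2NM^2/2)$.

### 2.3 Minimax testing framework

We observe independent samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$, where $P,Q\in\mathcal P_r$ have intensities $p,q$. By symmetry, **we assume $n\le m$ throughout**. Put $f=w(p-q)$. For $s=(s_1,s_2)\in(0,\infty)^2$ and $R>0$, let
$$
\mathcal S^s(R)=\Big\{g\in L^1\cap L^2:\int(|\omega_1|^{2s_1}+|\omega_2|^{2s_2})|\hat g(\omega)|^2d\omega\le(2\pi)^2R^2\Big\},
$$
where $\hat g(\omega)=\int e^{-i\langle\omega,z\rangle}g(z)\,dz$.

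Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. A test $\Delta$ has level $\alpha$ if $\mathbb P_{P,Q}(\Delta=1)\le\alpha$ for all $P,Q\in\mathcal P_r$ with $p=q$. Its uniform separation rate $\rho_{n,m}(\Delta;s,R)$ is the infimum of all $\rho>0$ such that $\mathbb P_{P,Q}(\Delta=0)\le\beta$ whenever $P,Q\in\mathcal P_r$, $f\in\mathcal S^s(R)$ and $\|f\|_2\ge\rho$. The minimax rate $\rho^\dagger_{n,m}$ is the infimum of this quantity over level-$\alpha$ tests.

We write $\ell_n=\log\log(n+15)$. Constants, including those implicit in $\asymp$ and $\lesssim$, may depend on the fixed parameters of the problem. They never depend on $n,m,P,Q$ or the bandwidths.

## 3 Test statistic

A resolution $j=(j_1,j_2)\in\mathbb N_0^2$ corresponds to the bandwidth $(2^{-j_1},2^{-j_2})$. Let $\mathcal C_j$ be the partition of $\mathbb R^2$ into dyadic cells with these side lengths, and write $J=2^{j_1+j_2}$. For a finite signed measure or integrable function $\nu$, put
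$$
\Pi_j\nu=J\sum_{c\in\mathcal C_j}\nu(c)\mathbf 1_c .
$$

For $i\le n$ and $T\in[1,\infty]$, define
$$
\xi_i^T=\mathbf 1\{S(X_i)\le T\}\sum_{z\in X_i}w(z)\delta_z-\mathbf 1\{S(Y_i)\le T\}\sum_{z\in Y_i}w(z)\delta_z .
$$
Let $f^T$ be the density of $\mathbb E\xi_1^T$. Assume $n\ge4$, and from now on let $h=\lfloor n/4\rfloor$. Take disjoint blocks $I_1,\dots,I_4\subset\{1,\dots,n\}$ of size $h$, and let $\bar\xi_l^T$ be the average of $\xi_i^T$ over $I_l$. We omit the superscript when $T=\infty$. Note that $f^\infty=f$.

Fix $r>1$ and a finite nonempty set $\Lambda$ of resolutions, and put $x=\log(4|\Lambda|/\alpha)>1$.

**The cross statistic.** If $r\ge3$, set $T_j=\infty$, $t_j=\sqrt{x/J}$ and $\Lambda'=\Lambda$. If $r<3$, let $T_j$ be the least element of $\{1,2,4,\dots\}$ with $T_j^{r+1}\ge h^2/(xJ)$, and set
$$
t_j=\sqrt{x/(JT_j^{3-r})},\qquad\Lambda'=\{j\in\Lambda:x|\Lambda|T_j^r\le h\}.
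$$
The first block estimates the direction of the difference, and the second block evaluates it:
$$
g_j=\Pi_j\bar\xi_1^{T_j},\qquad W_{ij}=\int g_j\,d\xi_i^{T_j},\qquad Z_j=\sum_{i\in I_2}\big(t_jW_{ij}-t_j^2W_{ij}^2\big).
$$

**The auxiliary statistic.** For $k\in\{2,4\}$, let $U_{j,k}=\sum_{c\in\mathcal C_j}\prod_{l=1}^k\bar\xi_l(c)$. Define
$$
G_j=\begin{cases}h^2J\,U_{j,4},&r\ge3,\\ hJ^{1-1/(r-1)}\,U_{j,2},&2<r<3,\\ h^{2-2/r}\sum_{c\in\mathcal C_j}\bar\xi_1(c)^2,&1<r\le2.\end{cases}
$$

**Remark 3.1.** The quadratic term in $Z_j$ gives an exponential upper tail from second moments alone. It can reduce power when $f$ is concentrated on a few cells that large diagrams visit. The statistic $G_j$ detects those alternatives, and it needs no correction for multiplicity.

## 4 Testing procedure

### 4.1 Hypotheses and test function

We test $\mathrm H_0:p=q$ against $\mathrm H_1:p\ne q$ with
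$$
\Delta_\Lambda=\mathbf 1\Big\{\max_{j\in\Lambda'}Z_j>Ax\quad\text{or}\quad\max_{j\in\Lambda}G_j>A\Big\}.
$$
A maximum over the empty set is $-\infty$, and we put $\Delta_\Lambda=0$ if $n<4$.

### 4.2 Finite-sample validity

**Theorem 4.1.** *Let $r>1$. There is a constant $A=A(r,N,K,\alpha)$ such that $\Delta_\Lambda$ has level $\alpha$ for all $n\le m$ and all finite $\Lambda$.*

We use this $A$ from now on.

**Remark 4.1.** Some bound on $K$ is indispensable for a finite-sample guarantee, by the argument of Bahadur and Savage (1956). Given $P,Q\in\mathcal P_r(N,K)$, replace $X$ by $kY$ and $Y$ by $kX$, each with probability $1/(k+1)$ and using independent copies. Both new laws have intensity $k(p+q)/(k+1)$ and belong to $\mathcal P_r(2N,K')$ for some $K'$. The law of the data changes by at most $(n+m)/(k+1)$ in total variation. Letting $k\to\infty$, a test of level $\alpha$ for every $K'$ has power at most $\alpha$ at $(P,Q)$.

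### 4.3 Power analysis

We first give conditions for detection at one resolution and optimize them over Sobolev balls. We then show that no test does better.

#### 4.3.1 Upper bound for the uniform separation rate

**Proposition 4.2.** *Let $r>1$ and $n\ge4$. There is a constant $C=C(r,N,K,\alpha,\beta)$ such that $\mathbb P_{P,Q}(\Delta_\Lambda=0)\le\beta$ whenever $P,Q\in\mathcal P_r$ and some $j\in\Lambda$ satisfies one of the following.*

- *(I) $r\ge3$ and $\|\Pi_jf\|_2^2\ge C\sqrt{xJ}/h$.*
- *(II) $r<3$, $xJ\le h^2$, $Cx|\Lambda|T_j^r\le h$ and $\|\Pi_jf\|_2^2\ge C(xJ/h^2)^{(r-1)/(r+1)}$.*
- *(III) $2<r<3$ and $\|\Pi_jf\|_2^2\ge CJ^{1/(r-1)}/h$.*
- *(IV) $r\le2$ and $\|\Pi_jf\|_2^2\ge CJh^{2/r-2}$.*

**Theorem 4.3.** *Let $r>1$, $s_1,s_2>0$ and $R>0$. There is a constant $C^\star$ such that, for all $n\le m$ and a suitable resolution $j^\star$,*
$$
\rho_{n,m}(\Delta_{\{j^\star\}};s,R)\le C^\star n^{-1/\kappa}.
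$$

#### 4.3.2 Lower bound for the minimax rate

**Theorem 4.4.** *Let $s_1,s_2,R,N,K>0$. There is a constant $C_\star>0$ such that, for all $n\le m$,*
$$
\rho^\dagger_{n,m}\ge C_\star n^{-1/\kappa}\quad\text{if }r>1,\qquad\rho^\dagger_{n,m}\ge C_\star\quad\text{if }r=1 .
$$
*These bounds remain true if the model is restricted to one-dimensional Čech diagrams of finite planar point clouds.*

Thus $\rho^\dagger_{n,m}\asymp(n\wedge m)^{-1/\kappa}$ for every $r>1$. Since $\kappa>2+a$ in regimes II–IV, the rate of HKK holds exactly when $r\ge3$.

The four regimes correspond to different hard alternatives. In regime I, diagrams of bounded size are perturbed over a fixed region. In regime II, large diagrams occupy a small region containing many cells, and their intensity changes by a constant factor on each cell. In regime III, they occupy one cell and their intensity changes slightly. In regime IV, they occupy one cell and are so rare that a sample typically contains none.

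## 5 Topological properties of the Čech complex on a ladder

HKK realize a diagram with one point by a point cloud on a circle. Our lower bounds need diagrams with a point of high multiplicity. We parametrize the Čech filtration by the radius of the balls.

**Proposition 5.1.** *Let $0<b<d<\sqrt2\,b$, let $\tau\in\mathbb N$, and put $\gamma=\sqrt{d^2-b^2}$. The one-dimensional Čech persistence diagram of*
$$
\mathcal X=\{0,2\gamma,4\gamma,\dots,2\tau\gamma\}\times\{0,2b\}
$$
*is $\tau\delta_{(b,d)}$.*

A cloud with a single point gives the empty diagram. Hence any random diagram that is either empty or of the form $\tau\delta_z$, with $z$ in this cone, is the Čech diagram of a random planar point cloud.

## 6 Bandwidth-aggregated two-sample test

Let
$$
\Lambda_n=\{j\in\mathbb N_0^2:J\le n^2\exp(-\sqrt{\log n})\}.
$$
Then $|\Lambda_n|\lesssim\log^2n$ and $x\lesssim\ell_n$. The test $\Delta_{\Lambda_n}$ does not depend on $s$ or $R$, and it has level $\alpha$ by Theorem 4.1.

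**Theorem 6.1.** *Let $r>1$ and $R>0$.*

*(a) For every $s$ there is a constant $C$, depending on $s$ only through $\bar s$, such that for all $n\le m$,*
$$
\rho_{n,m}(\Delta_{\Lambda_n};s,R)\le C\big(\ell_n^{\iota/2}/n\big)^{1/\kappa}.
$$

*(b) Let $(r,s^0)$ belong to regime I or II. Let $\mathcal N$ be any neighbourhood of $s^0$ in the curve of pairs $s$ with the same harmonic mean. There is $C_\star>0$ such that, for all large $n$ and all $m\ge n$, every level-$\alpha$ test satisfies*
$$
\sup_{s\in\mathcal N}\rho_{n,m}(\Delta;s,R)\ge C_\star\big(\sqrt{\ell_n}/n\big)^{1/\kappa}.
$$

In regimes III and IV, part (a) matches Theorem 4.4, so adaptation is free. In regimes I and II, part (b) shows that the iterated logarithm is necessary even if $\bar s$ is known.

If asymptotic validity suffices and $r>3$, the model constants are not needed. Take $\Lambda=\Lambda_n$, $T_j=\infty$ and $t_j=\sqrt{x/J}$, and define
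$$
\Delta^\circ=\mathbf 1\Big\{\max_{j\in\Lambda_n}Z_j>2x\Big\}.
$$
This test depends only on $w$ and $\alpha$.

**Theorem 6.2.** *For all $r>3$ and $N,K>0$, the supremum of the Type I error of $\Delta^\circ$ over null pairs in $\mathcal P_r$ and over $m\ge n$ has limit superior at most $\alpha$ as $n\to\infty$. Moreover, $\Delta^\circ$ satisfies the bound of Theorem 6.1(a).*

We finally return to the original model.

**Corollary 6.3.** *Replace $\mathcal P_r$ by the class $\mathcal P(M,N,L)$ of HKK, and assume the conditions of their lower bound: with $\mathcal R=(M/4,M/2)\times(3M/4,M)$ and $\underline w=\inf_{\mathcal R}w>0$, suppose that $N>16\|w\|_\infty^2/M^2$ and $L\le4\underline w^2/M$. For finite-sample level $\alpha$ and arbitrary sample sizes, the minimax rate is $(n\wedge m)^{-\bar s/(2\bar s+1)}$. The adaptive rate, in the sense of Theorem 6.1, is*
$$
\big(\sqrt{\ell_{n\wedge m}}/(n\wedge m)\big)^{\bar s/(2\bar s+1)} .
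$$

## 7 Conclusion

We have determined the minimax and adaptive separation rates for testing equality of weighted persistence intensities, for every moment order and every anisotropic Sobolev smoothness. Three moments of the diagram size are necessary and sufficient for the classical rate.

The bounds are sharp in order, and we do not identify leading constants. The finite-sample threshold $A$ comes from Markov inequalities and is conservative. For $r\le3$, our calibration uses $r$, $N$ and $K$. The lower bounds for $r<3$ use strongly clustered diagrams, so faster rates may be possible under restrictions on the dependence within a diagram.

---

# Supplementary Material

## A Auxiliary results

Throughout this section $P,Q\in\mathcal P_r$ with $r>1$. We write $\xi^T=\xi_1^T$, $|\nu|$ for the total variation of $\nu$, and $\zeta_l^T=\bar\xi_l^T-f^T$ for the centered block means.

### A.1 A variance envelope

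**Lemma A.1.** *There are functions $\sigma^T\ge0$, increasing in $T$, with the following properties for all measurable $g$. We write $\sigma=\sigma^\infty$.*

*(a) $\mathbb E(\int|g|\,d|\xi^T|)^2\le\int g^2\sigma^T$. If $T<\infty$, then $\sigma^T\le4NT$ and $\mathbb E(\int|g|\,d|\xi^T|)^4\le4T^2\int g^4\sigma^T$.*

*(b) If $r\ge2$, then $\|\sigma\|_\theta\le C$ for $1\le\theta\le r-1$.*

*(c) If $r<3$, then $\sum_{T\in\{1,2,4,\dots\}}T^{r-3}\|\sigma^T\|_2^2\le C$ and $\|f-f^T\|_2^2\le2NKT^{1-r}$.*

*(d) If $r>3$, then $\mathbb E(\int|g|\,d|\xi-\xi^T|)^2\le\int g^2(\sigma-\sigma^T)$ and $\|\sigma-\sigma^T\|_2^2\le CT^{3-r}$.*

*Proof.* Disintegrating the Campbell measure of $P$ gives probability laws $\mathrm P_z$ for $S$ such that
$$
\mathbb E\sum_{z\in D}\Psi(z,S(D))=\int p(z)\,\mathrm E_z\Psi(z,S)\,dz\qquad\text{for all measurable }\Psi\ge0 .
$$
Put $\sigma_P^T(z)=v(z)p(z)\,\mathrm E_z[S\mathbf 1\{S\le T\}]$ and $\sigma^T=2(\sigma_P^T+\sigma_Q^T)$. By (M1), $\sigma^T\le4NT$.

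Since $w^2=uv$, the Cauchy–Schwarz inequality gives
$$
\Big(\sum_{z\in D}w|g|\Big)^2\le S\sum_{z\in D}vg^2,\qquad\Big(\sum_{z\in D}w|g|\Big)^4\le S^2S'\sum_{z\in D}vg^4 .
$$
Taking expectations on $\{S\le T\}$ proves (a). Taking them on $\{S>T\}$ proves the first claim of (d).

For $\theta\ge1$ and any Borel set $E\subset[0,\infty]$, Jensen's inequality and (M1) yield
$$
\int\big(vp\,\mathrm E_z[S\mathbf 1\{S\in E\}]\big)^\theta\le N^{\theta-1}\,\mathbb E[S^\theta S'\mathbf 1\{S\in E\}]. \tag{2}
$$
For $\theta\le r-1$ the last expectation is at most $1+K$, which proves (b). The choice $\theta=2$, $E=(T,\infty]$ completes (d). The choice $\theta=2$, $E=[0,T]$ proves the first claim of (c), because $S^3\sum_{T\ge S}T^{r-3}\le CS^r$ when $T$ runs over powers of two.

Finally, $f-f^T$ is the difference of the nonnegative function $wp\,\mathrm P_z(S>T)$ and its analogue for $Q$, and
$$
\int\big(wp\,\mathrm P_z(S>T)\big)^2\le N\int up\,\mathrm P_z(S>T)=N\,\mathbb E[S\mathbf 1\{S>T\}]\le NKT^{1-r}.\qquad\blacksquare
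$$

We will repeatedly use the following consequence of (a): for deterministic $g$,
$$
\mathbb E\Big(\int g\,d\zeta_l^T\Big)^2\le h^{-1}\int g^2\sigma^T. \tag{3}
$$

### A.2 Maximal inequalities

Define the seminorm $\|\nu\|_*=\sup_{j\in\mathbb N_0^2}\big(\sum_{c\in\mathcal C_j}\nu(c)^2\big)^{1/2}$.

**Lemma A.2.** *(a) For finite signed measures $\nu_1,\dots,\nu_h$ and independent Rademacher variables $\varepsilon_i$,*
$$
\mathbb E\Big\|\sum_i\varepsilon_i\nu_i\Big\|_*^2\le7\sum_i|\nu_i|(\mathbb R^2)^2 .
$$

*(b) If $r\le2$, then $\mathbb E\|\zeta_1\|_*\le Ch^{1/r-1}$.*

*(c) If $\sigma^T\in L^2$, then*
$$
\mathbb E\sup_jJ^{-1}\int(\Pi_j\zeta_1^T)^2\sigma^T\le112\,\|\sigma^T\|_2^2/h .
$$

*Proof.* (a) Each $\nu_i$ is the expectation of a random measure $\pm|\nu_i|(\mathbb R^2)\delta_{z_i}$. By Jensen's inequality it suffices to treat $\nu_i=m_i\delta_{z_i}$ with fixed $m_i\in\mathbb R$ and $z_i\in\mathbb R^2$.

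For $l\in\{1,2\}$ and $k\ge0$, group the indices $i$ according to the dyadic interval of length $2^{-k}$ that contains the $l$th coordinate of $z_i$. Let $E_k^{(l)}$ average a function of $\varepsilon$ over independent sign changes of these groups. It is a conditional expectation, and the corresponding $\sigma$-fields decrease with $k$. It fixes $\varepsilon_i\varepsilon_{i'}$ if $i$ and $i'$ are in the same group, and annihilates it otherwise. Therefore, with $F=(\sum_i\varepsilon_im_i)^2$,
$$
\sum_{c\in\mathcal C_j}\Big(\sum_{i:z_i\in c}\varepsilon_im_i\Big)^2=E^{(1)}_{j_1}E^{(2)}_{j_2}F\le\sup_kE_k^{(1)}\Big(\sup_{k'}E_{k'}^{(2)}F\Big).
$$
Applying Doob's inequality twice, as in Cairoli (1970), bounds the $L^2$ norm of the right side by $4(\mathbb EF^2)^{1/2}\le4\sqrt3\sum_im_i^2$.

(b) By symmetrization, (a) and $r\le2$,
$$
\mathbb E\|\zeta_1\|_*\le\frac{2\sqrt7}h\,\mathbb E\Big(\sum_{i\in I_1}|\xi_i|(\Omega)^r\Big)^{1/r}\le2\sqrt7\,h^{1/r-1}\big(\mathbb E|\xi|(\Omega)^r\big)^{1/r}.
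$$
Now use $|\xi|(\Omega)\le S(X_1)+S(Y_1)$ and (M2).

(c) We drop the superscript $T$. Let $\sigma^*=\sup_j\Pi_j\sigma$ and $O_y=\{\sigma^*>y\}$. Doob's inequality in each coordinate gives $\|\sigma^*\|_2\le4\|\sigma\|_2$. If $c\in\mathcal C_j$ and $J\sigma(c)>y$, then $c\subset O_y$. Hence, for every $j$,
$$
J^{-1}\int(\Pi_j\zeta_1)^2\sigma=\int_0^\infty\sum_{c\in\mathcal C_j}\zeta_1(c)^2\mathbf 1\{J\sigma(c)>y\}\,dy\le\int_0^\infty\|\zeta_1(\cdot\cap O_y)\|_*^2\,dy .
$$
By symmetrization, part (a) and Lemma A.1(a), the last integrand has expectation at most $28h^{-1}\mathbb E|\xi|(O_y)^2\le28h^{-1}\sigma(O_y)$. Finally, $\int_0^\infty\sigma(O_y)\,dy=\int\sigma\sigma^*\le4\|\sigma\|_2^2$. ∎

The next lemma is a dyadic form of the Hardy–Littlewood–Sobolev inequality. Its proof uses the device of Hedberg (1972).

**Lemma A.3.** *For $1<\theta<k$ and $0\le g\in L^\theta(\mathbb R^2)$,*
$$
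\sum_{j\in\mathbb N_0^2}\sum_{c\in\mathcal C_j}\big(J^{1-1/\theta}g(c)\big)^k\le C_{\theta,k}\|g\|_\theta^k .
$$

*Proof.* First take $g$ on $\mathbb R$ with $\|g\|_\theta=1$. Let $\bar g_I$ be its average on a dyadic interval $I$, and let $g^*$ be its dyadic maximal function. For $y\in I$ we have $\bar g_I\le\min\{g^*(y),|I|^{-1/\theta}\}$. Splitting the sum below at $|I|=g^*(y)^{-\theta}$ gives two geometric series, so
$$
\sum_I\big(|I|^{1/\theta-1}g(I)\big)^k=\int\sum_{I\ni y}|I|^{k/\theta-1}\bar g_I^k\,dy\le C\int(g^*)^\theta\le C .
$$

In the plane, put $g_{I'}(y)=|I'|^{1/\theta-1}\int_{I'}g(y,y')\,dy'$. Apply the one-dimensional bound to each $g_{I'}$, then Minkowski's inequality in $\ell^{k/\theta}$, and then the one-dimensional bound to $g(y,\cdot)$. The sum in the lemma is at most
$$
C\sum_{I'}\Big(\int g_{I'}^\theta\Big)^{k/\theta}\le C\Big(\int\Big(\sum_{I'}g_{I'}^k\Big)^{\theta/k}\Big)^{k/\theta}\le C\|g\|_\theta^k.\qquad\blacksquare
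$$

### A.3 Product statistics and approximation

**Lemma A.4.** *Let $r\ge2$ and $k\in\{2,4\}$. Put $F=\sum_{c\in\mathcal C_j}f(c)^k$ and $V=h^{-1}\big(\sum_{c\in\mathcal C_j}\sigma(c)^k\big)^{1/k}$. Then*
$$
\mathbb EU_{j,k}=F,\qquad\mathbb EU_{j,k}^2\le(F^{2/k}+V)^k .
$$

*Proof.* Expand
$$
U_{j,k}=\sum_{E\subset\{1,\dots,k\}}\ \sum_cf(c)^{k-|E|}\prod_{l\in E}\zeta_l(c).
$$
The blocks are independent and centered, so the terms for different $E$ are orthogonal, and the term for $E=\emptyset$ is $F$. Let $|E|=i\ge1$. Apply (3) to one block conditionally on the others, and use $\mathbb E\zeta_l(c)^2\le\sigma(c)/h$ for the remaining blocks. The second moment of the term is at most
$$
h^{-i}\sum_cf(c)^{2(k-i)}\sigma(c)^i\le F^{(k-i)/k}\,h^{-i}\sum_c|f(c)|^{k-i}\sigma(c)^i\le F^{2(k-i)/k}V^i,
$$
by Hölder's inequality. Summing over $E$ completes the proof. ∎

As in Arias-Castro, Pelletier and Saligrama (2018), histograms retain a fixed fraction of the signal at every smoothness.

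**Lemma A.5.** *Let $f\in\mathcal S^s(R)$ and $0<\rho\le\min\{\|f\|_2,4R\}$. Put $\lambda_i=(4R/\rho)^{1/s_i}$ and choose $j$ with $8\lambda_i\le2^{j_i}<16\lambda_i$. Then*
$$
\|\Pi_jf\|_2\ge\rho/2,\qquad64(4R/\rho)^{2a}\le J\le256(4R/\rho)^{2a}.
$$
*Moreover, $\|f\|_2^2\le R^2+\|f\|_1^2$.*

*Proof.* Let $\hat f_0$ be the restriction of $\hat f$ to $\{|\omega_1|\le\lambda_1,|\omega_2|\le\lambda_2\}$. The Sobolev condition gives $\|f-f_0\|_2\le\rho/4\le\|f\|_2/4$. The Poincaré inequality on each cell gives
$$
\|f_0-\Pi_jf_0\|_2\le\sum_i2^{-j_i}\|\partial_if_0\|_2\le\sum_i2^{-j_i}\lambda_i\|f\|_2\le\|f\|_2/4 .
$$
Thus $\|f-\Pi_jf\|_2\le\|f\|_2/2$. The bounds on $J$ follow from $\lambda_1\lambda_2=(4R/\rho)^{2a}$. For the last claim, split the Plancherel integral at $[-1,1]^2$ and use $|\hat f|\le\|f\|_1$. ∎

## B Proofs for Sections 4 and 6

Write $\phi_j=\Pi_jf^{T_j}$, so that $g_j=\phi_j+\Pi_j\zeta_1^{T_j}$. Define
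$$
\mathsf m_j=ht_j\|\phi_j\|_2^2,\qquad\mathsf v_j=ht_j^2\int\phi_j^2\sigma^{T_j},
$$
$$
\mathsf d_j=ht_j\int\phi_j\,d\zeta_1^{T_j},\qquad\mathsf r_j=ht_j^2\int(\Pi_j\zeta_1^{T_j})^2\sigma^{T_j}.
$$
For all $P,Q\in\mathcal P_r$,
$$
\mathbb E\mathsf d_j=0,\qquad\mathbb E\mathsf d_j^2\le\mathsf v_j,\qquad\mathbb E\max_{j\in\Lambda}\mathsf r_j\le Cx. \tag{4}
$$
The second bound is (3). For $r\ge3$, the third follows from Lemmas A.2(c) and A.1(b). For $r<3$, it follows from Lemmas A.2(c) and A.1(c), because
$$
\max_j\mathsf r_j\le xh\sum_{T\in\{1,2,4,\dots\}}T^{r-3}\sup_jJ^{-1}\int(\Pi_j\zeta_1^T)^2\sigma^T .
$$

When $r<3$, we have $(ht_j)^2=x^2T_j^{r-3}\cdot h^2/(xJ)$. The definition of $T_j$ and Lemma A.1(a) then give
$$
ht_j\le xT_j^{r-1},\qquad\mathsf v_j\le4N\frac{xT_j^r}{h}\,\mathsf m_j,\qquad\text{and}\quad ht_j\ge\frac{xT_j^{r-1}}4\ \text{ if }xJ\le h^2. \tag{5}
$$
Let $\mathcal F$ be the $\sigma$-field generated by the block $I_1$, and let $W_j$ denote any one of the $W_{ij}$ with $i\in I_2$.

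### B.1 Proof of Theorem 4.1

Assume $f=0$.

*Step 1: the auxiliary statistic.* For $r>2$, put $(k,\theta)=(4,2)$ if $r\ge3$, and $(k,\theta)=(2,r-1)$ otherwise. In both cases $1<\theta<k$ and $G_j=(hJ^{1-1/\theta})^{k/2}U_{j,k}$. By Lemmas A.4, A.3 and A.1(b),
$$
\sum_j\mathbb EG_j^2\le\sum_j\sum_{c\in\mathcal C_j}\big(J^{1-1/\theta}\sigma(c)\big)^k\le C .
$$
For $r\le2$, Lemma A.2(b) gives $\mathbb E\max_jG_j^{1/2}\le C$. In all cases $\mathbb P(\max_jG_j>A)\le C/\sqrt A$ for $A\ge1$.

*Step 2: the cross statistic.* For every real $y$,
$$
\exp(y-y^2)\le1+y+2y^2\mathbf 1\{y<-1/2\}.
$$
Indeed, $\log(1+y)\ge y-y^2$ for $y\ge-1/2$, and for $y<-1/2$ the left side is at most $1$ while the right side is at least $1$. The $W_{ij}$ are conditionally i.i.d. given $\mathcal F$, and $ht_j\mathbb E[W_j\mid\mathcal F]=\mathsf m_j+\mathsf d_j$. Hence
$$
\log\mathbb E[e^{Z_j}\mid\mathcal F]\le\mathsf m_j+\mathsf d_j+2ht_j^2\,\mathbb E\big[W_j^2\mathbf 1\{t_jW_j<-1/2\}\mid\mathcal F\big]. \tag{6}
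$$
By Lemma A.1(a), the right side is at most $\mathsf L_j:=\mathsf m_j+|\mathsf d_j|+4\mathsf v_j+4\mathsf r_j$.

If $r\ge3$, then $\phi_j=0$ and $\mathsf L_j=4\mathsf r_j$. If $r<3$, Lemma A.1(c) gives $\|\phi_j\|_2^2\le2NKT_j^{1-r}$. By (5), for $j\in\Lambda'$,
$$
\mathsf m_j\le2NKx,\qquad\mathsf v_j\le8N^2Kx/|\Lambda| .
$$
Thus $\mathbb E\max_{j\in\Lambda'}|\mathsf d_j|\le(\sum_{j\in\Lambda'}\mathsf v_j)^{1/2}\le Cx$. In both cases, (4) gives $\mathbb E\max_{j\in\Lambda'}\mathsf L_j\le Cx$.

Markov's inequality, applied conditionally on $\mathcal F$ to each $e^{Z_j}$, now yields
$$
\mathbb P\Big(\max_{j\in\Lambda'}Z_j>Ax\Big)\le\mathbb P\Big(\max_{j\in\Lambda'}\mathsf L_j>(A-1)x\Big)+|\Lambda|e^{-x}\le\frac C{A-1}+\frac\alpha4 .
$$
The constants depend only on $r,N,K$. A sufficiently large $A$ makes the sum of the bounds in the two steps at most $\alpha$. ∎

### B.2 Proof of Proposition 4.2

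*Step 1: power of the cross statistic.* Let $H=\mathsf v_j+\mathbb E\mathsf r_j$, so that $H\le\mathsf v_j+Cx$ by (4). By Lemma A.1(a), $\mathbb E\sum_it_j^2W_{ij}^2\le H$. The sum $\sum_it_jW_{ij}$ has mean $\mathsf m_j$. Conditioning on $\mathcal F$ shows that its variance is at most $H+\mathbb E\mathsf d_j^2\le2H$. By the Chebyshev and Markov inequalities, with probability at least $1-\beta$,
$$
Z_j\ge\mathsf m_j-2\sqrt{H/\beta}-2H/\beta\ge\mathsf m_j-1-3H/\beta .
$$
So there is a constant $C_1$ such that
$$
\mathsf m_j\ge C_1x+3\mathsf v_j/\beta\quad\Longrightarrow\quad\mathbb P(Z_j\le Ax)\le\beta. \tag{7}
$$

*Step 2: power of the product statistics.* Let $r>2$, take $(k,\theta)$ as in Section B.1, and use the notation of Lemma A.4. Since $\theta\le k$, Hölder's inequality gives
$$
V\le h^{-1}\Big(\sum_c\sigma(c)^\theta\Big)^{1/\theta}\le h^{-1}J^{1/\theta-1}\|\sigma\|_\theta .
$$
If $F^{2/k}\ge C_2h^{-1}J^{1/\theta-1}$ for a large $C_2$, then $\operatorname{Var}U_{j,k}\le\beta F^2/4$. With probability at least $1-\beta$ we then have $U_{j,k}\ge F/2$, and hence $G_j\ge C_2^{k/2}/2>A$. As $F=J^{1-k}\|\Pi_jf\|_k^k$, this shows that
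$$
\|\Pi_jf\|_k^2\ge C_2J^{1+1/\theta-2/k}/h\quad\Longrightarrow\quad\mathbb P(G_j\le A)\le\beta. \tag{8}
$$

*Step 3: the four cases.*

(I) Here $\phi_j=\Pi_jf$. If $\|\phi_j\|_4^2\ge C_2J/h$, then (8) applies. Otherwise,
$$
\mathsf v_j\le(hx/J)\|\phi_j\|_4^2\|\sigma\|_2\le C_2\|\sigma\|_2\,x .
$$
The hypothesis gives $\mathsf m_j=h\sqrt{x/J}\,\|\phi_j\|_2^2\ge Cx$, so (7) applies for large $C$.

(II) For $C\ge1$, the hypotheses give $j\in\Lambda'$ and $\|\Pi_jf\|_2^2\ge CT_j^{1-r}$. For large $C$, Lemma A.1(c) yields $\|\phi_j\|_2^2\ge CT_j^{1-r}/4$. By (5), $\mathsf m_j\ge Cx/16$ and $\mathsf v_j\le4N\mathsf m_j/C$. So (7) applies for large $C$.

(III) This is (8) with $(k,\theta)=(2,r-1)$.

(IV) By the triangle inequality,
$$
G_j^{1/2}\ge h^{1-1/r}\big(J^{-1/2}\|\Pi_jf\|_2-\|\zeta_1\|_*\big).
$$
Lemma A.2(b) and Markov's inequality finish the proof. ∎

### B.3 Proofs of Theorems 4.3 and 6.1(a)

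Let $\rho=C_0(x^{\iota/2}/n)^{1/\kappa}$ for a large constant $C_0$, and let $j$ be the resolution that Lemma A.5 associates with $\rho$. In Theorem 4.3 we take $\Lambda=\{j\}$, so $x=\log(4/\alpha)$. In Theorem 6.1(a) we take $\Lambda=\Lambda_n$.

For large $n$ we have $\rho\le4R$. We also have $j\in\Lambda_n$, because $J\lesssim n^{2a/\kappa}$ and $\kappa>a$. If $f\in\mathcal S^s(R)$ and $\|f\|_2\ge\rho$, then $\|\Pi_jf\|_2^2\ge\rho^2/4$ and $J\asymp\rho^{-2a}$, with constants independent of $C_0$.

The lower bounds on $\|\Pi_jf\|_2^2$ in Proposition 4.2 therefore follow, respectively, from
$$
\rho^{2+a}\ge\frac{C\sqrt x}n,\qquad\rho^{a+\frac{r+1}{r-1}}\ge\frac{C\sqrt x}n,\qquad\rho^{2+\frac{2a}{r-1}}\ge\frac Cn,\qquad\rho^{\frac{(1+a)r}{r-1}}\ge\frac Cn .
$$
In each regime, the corresponding inequality holds once $C_0$ is large.

Regime II has two further conditions. With $C_0$ now fixed,
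$$
\frac{h^2}{xJ}\asymp\rho^{-2(r+1)/(r-1)}\to\infty,\qquad T_j\asymp\rho^{-2/(r-1)},\qquad\frac{T_j^r}h\lesssim\rho^{\kappa-2r/(r-1)}=\rho^{a-1}.
$$
Since $a>1$ and $x|\Lambda|\lesssim\log^3n$, both conditions hold for large $n$. This proves the two results for $n\ge n_0$, with $C_0$ and $n_0$ depending on $s$ only through $a$.

Finally, $\|f\|_1\le\mathbb E|\xi|(\Omega)\le C$, by (M2) if $r\le2$ and by Lemma A.1(a,b) otherwise. By Lemma A.5, the alternative is empty when $\rho$ exceeds a constant. Enlarging the constant in the theorems covers $n<n_0$. ∎

### B.4 Proof of Theorem 6.2

Under the null, (6) gives
$$
\log\mathbb E[e^{Z_j}\mid\mathcal F]\le\mathsf L_j':=2ht_j^2\,\mathbb E\big[W_j^2\mathbf 1\{t_j|W_j|>1/2\}\mid\mathcal F\big].
$$
As in Section B.1, the Type I error is at most $\alpha/4+\sum_{j\in\Lambda_n}\mathbb E\mathsf L_j'$. We show that this sum tends to zero uniformly.

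Let $T=\exp(\sqrt{\log n}/10)$, let $g^0=\Pi_j\zeta_1^T$, and fix $i\in I_2$. Write $W_j=W^0+W^1$, where
$$
W^0=\int g^0\,d\xi_i^T,\qquad W^1=\int g_j\,d(\xi_i-\xi_i^T)+\int(g_j-g^0)\,d\xi_i^T .
$$
According as $|W^0|\ge|W^1|$ or not,
$$
W_j^2\mathbf 1\{t_j|W_j|>1/2\}\le64t_j^2(W^0)^4+4(W^1)^2 .
$$

Under the null $g_j=\Pi_j\zeta_1$. Lemma A.1(a,d) gives the pointwise bounds $\mathbb Eg_j^2\le(J/h)\Pi_j\sigma$ and $\mathbb E(g_j-g^0)^2\le(J/h)\Pi_j(\sigma-\sigma^T)$. Applying the same lemma to $\xi_i$,
$$
\mathbb E(W^1)^2\le4(J/h)\|\sigma\|_2\|\sigma-\sigma^T\|_2\le C(J/h)\,T^{-(r-3)/2}.
$$

For $c\in\mathcal C_j$ we have $\sigma^T(c)\le4NT/J$. Expanding the fourth moment of a centered average and using Lemma A.1(a) gives
$$
\mathbb E\zeta_1^T(c)^4\le3h^{-2}\sigma^T(c)^2+64T^2h^{-3}\sigma^T(c).
$$
Thus $\mathbb E(g^0)^4\le CT^3(J^2h^{-2}+J^3h^{-3})$ pointwise. By Lemma A.1(a) and $\|\sigma\|_1\le C$,
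$$
\mathbb E(W^0)^4\le CT^5(J^2h^{-2}+J^3h^{-3}).
$$

Since $t_j^2=x/J$ and $J\le n^2T^{-10}$,
$$
\sum_{j\in\Lambda_n}\mathbb E\mathsf L_j'\le C|\Lambda_n|x^2\big(T^{-(r-3)/2}+T^5/n+T^{-5}\big)\to0 .
$$

For the power, take $\rho$ and $j$ as in Section B.3. As $\phi_j$ is constant on cells,
$$
\mathsf v_j\le t_j\|\Pi_j\sigma\|_\infty\,\mathsf m_j\le\sqrt x\,J^{1/(r-1)-1/2}\|\sigma\|_{r-1}\,\mathsf m_j .
$$
The factor in front of $\mathsf m_j$ tends to zero, because $r>3$ and $J$ grows polynomially in $n$. For large $C_0$ we also have $\mathsf m_j\ge2C_1x$. So (7), with $A=2$, applies for large $n$. Small $n$ is handled as in Section B.3. ∎

### B.5 Proof of Theorem 4.4

We use the perturbation method of Ingster (1993). As in HKK, the perturbed functions are turned into laws of diagrams.

*Step 1: the laws.* Fix a dyadic square $B_0$ of side at most $1$ whose closure lies in $\Omega\cap\{0<b<d<\sqrt2\,b\}$. On $B_0$ we have $0<w_0\le w\le u\le u_1<\infty$.

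For $\tau\in\mathbb N$ and $p\ge0$ supported in $B_0$ with $\int p\le\tau$, let $P_{\tau,p}$ be the following law. The diagram is $\tau\delta_z$, where $z$ has sub-probability density $p/\tau$, and it is empty with the remaining probability. This law has intensity $p$, and it is the law of a Čech diagram by Proposition 5.1.

If $p\le2y\mathbf 1_B$ for some $B\subset B_0$, then $vp\le2u_1y$ and $\mathbb ES^r\le2u_1^ry|B|\tau^{r-1}$. Hence there is $c_0\in(0,1/2]$ such that $P_{\tau,p}$ is well defined and belongs to $\mathcal P_r$ whenever
$$
y\le c_0,\qquad y|B|\tau^{r-1}\le c_0. \tag{9}
$$

*Step 2: the perturbations.* Fix a nonzero $\psi\in C_c^\infty((0,\frac12)\times(0,1))$ with $0\le\psi\le1$. For a cell $c\subset B_0$, let $\psi_c^-$ and $\psi_c^+$ be the affine copies of $\psi$ in its left and right halves. Choose $\alpha_c^\pm\in(0,1]$, one of them equal to $1$, so that
$$
\psi_c=\alpha_c^-\psi_c^--\alpha_c^+\psi_c^+\qquad\text{satisfies}\qquad\int\psi_c/w=0 .
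$$

Let $\delta>0$ be a small constant. For small $\rho>0$, define $j$ by
$$
2^{j_i}\le\delta\rho^{-1/s_i}<2^{j_i+1},\qquad i=1,2. \tag{10}
$$
Then $J\asymp\rho^{-2a}$ and $J\le\delta^2\rho^{-2a}$. Let $B\subset B_0$ be a union of cells of $\mathcal C_j$, and put $\epsilon=\rho|B|^{-1/2}$. For signs $\eta_c\in\{-1,1\}$, define
$$
f_\eta=\epsilon\sum_{c\subset B}\eta_c\psi_c,\qquad q=y\mathbf 1_B,\qquad p_\eta=q+f_\eta/w .
$$
If $\epsilon\le w_0y$, then $0\le p_\eta\le2y\mathbf 1_B$ and $\int p_\eta=\int q$.

The supports of the $\psi_c$ are disjoint. Thus $\|\psi\|_2\,\rho\le\|f_\eta\|_2\le\rho$, and $\|\partial_i^kf_\eta\|_2\le C_k2^{kj_i}\rho$ for every integer $k$. Taking $k>s_i$ and using Hölder's inequality in the Fourier domain gives
$$
\int|\omega_i|^{2s_i}|\hat f_\eta|^2\le C2^{2j_is_i}\rho^2\le C\delta^{2s_i}.
$$
So $f_\eta\in\mathcal S^s(R)$ for all $\eta$ if $\delta$ is small. The choice of $\delta$ is locally uniform in $s$.

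*Step 3: the likelihood ratio.* Let $\mathbb P_0$ be the law of the data under the null pair $(P_{\tau,q},P_{\tau,q})$. Let $\mathcal L_j$ be the likelihood ratio, relative to $\mathbb P_0$, of the uniform mixture over $\eta$ of the alternatives $(P_{\tau,p_\eta},P_{\tau,q})$. The $m$ observations in the second sample cancel from it. The empty diagram has the same probability under all these laws.

Let $j'$ be another resolution for which $B$ is a union of cells, with perturbations $f'_{\eta'}$ of the same amplitude; we allow $j'=j$. Then
$$
\mathbb E_0[\mathcal L_j\mathcal L_{j'}]=\mathbb E_{\eta,\eta'}\Big(1+\int\frac{f_\eta f'_{\eta'}}{\tau yw^2}\Big)^n\le\mathbb E_{\eta,\eta'}\exp(\eta^\top\Gamma\eta'), \tag{11}
$$
where
$$
\Gamma_{cc'}=\frac{n\epsilon^2}{\tau y}\int\frac{\psi_c\psi_{c'}}{w^2},\qquad|\Gamma_{cc'}|\le\frac{n\epsilon^2|c\cap c'|}{\tau yw_0^2}.
$$
For $j'=j$ the matrix $\Gamma$ is diagonal. The inequality $\cosh t\le\exp(t^2/2)$ then gives
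$$
\mathbb E_0\mathcal L_j^2\le\exp(\chi/w_0^4),\qquad\chi:=\frac{n^2\rho^4}{J|B|\tau^2y^2}. \tag{12}
$$

*Step 4: choice of parameters.* For $r>1$, take $\tau=\lfloor(c_0/(y|B|))^{1/(r-1)}\rfloor$, and choose $B$ and $y$ as follows.

- *Regime I.* Take $B=B_0$ and $y=c_0$. Then $\tau\asymp1$.
- *Regime II.* Take $y=c_0$. Let $B$ be a dyadic rectangle with sides of order $\rho^{1/(as_1)}$ and $\rho^{1/(as_2)}$, and with area at least $(\rho/(w_0c_0))^2$. Since $a>1$, it is a union of cells for small $\rho$. Here $|B|\asymp\rho^2$ and $\tau\asymp\rho^{-2/(r-1)}$.
- *Regime III.* Take $B$ to be one cell and $y=c_0$. Then $\tau\asymp\rho^{-2a/(r-1)}$.
- *Regime IV.* Take $B$ to be one cell and $y=\epsilon/w_0\asymp\rho^{1-a}$. Then $\tau\asymp\rho^{-(1+a)/(r-1)}$.

In regimes III and IV, $\epsilon=\rho\sqrt J\le\delta\rho^{1-a}\le\delta$, and we take $\delta\le w_0c_0$. So in all four cases, (9) and $\epsilon\le w_0y$ hold for small $\rho$. Substitution in (12) gives, in each case,
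$$
\chi\asymp(n\rho^\kappa)^2. \tag{13}
$$

Take $\rho=c_1n^{-1/\kappa}$, with $c_1$ so small that the construction applies for every $n\ge1$ and $\mathbb E_0\mathcal L_j^2<1+4(1-\alpha-\beta)^2$. The total variation distance between the mixture and $\mathbb P_0$ is at most $\frac12(\mathbb E_0\mathcal L_j^2-1)^{1/2}<1-\alpha-\beta$. Every level-$\alpha$ test therefore has Type II error greater than $\beta$ for some $\eta$. This gives $\rho^\dagger_{n,m}\ge\|\psi\|_2\,\rho$.

If $r=1$, fix a small $\rho$ and take $B=B_0$ and $y=c_0$. Condition (9) holds for every $\tau$, and $\chi\to0$ as $\tau\to\infty$. The same argument gives $\rho^\dagger_{n,m}\ge\|\psi\|_2\,\rho$ for all $n,m$. ∎

### B.6 Proof of Theorem 6.1(b)

Following Spokoiny (1996) and Ingster (2000), we mix over resolutions. Here the cells keep their area and change only their shape.

Let $\rho=c_1(\sqrt{\ell_n}/n)^{1/\kappa}$, and take $j,B,y,\tau$ from Section B.5 for $s^0$. Let $H=\lfloor(\log n)^{1/3}\rfloor$. For $1\le l\le H$, define $j^l=(j_1+lH,\ j_2-lH)$ and
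$$
\frac1{s_1^l}=\frac1{s_1^0}+\frac{lH}{\log_2(1/\rho)},\qquad\frac1{s_2^l}=\frac1{s_2^0}-\frac{lH}{\log_2(1/\rho)} .
$$
Then $j^l$ satisfies (10) for $s^l$, and $s^l$ has the same harmonic mean as $s^0$. Since $H^2=o(\log n)$, for large $n$ every $s^l$ lies in $\mathcal N$. For the same reason, in regimes I and II, $B$ is a union of cells of every $\mathcal C_{j^l}$. The perturbations at resolution $j^l$ thus belong to $\mathcal S^{s^l}(R)$, and all of them are compared with the same null law $\mathbb P_0$.

For $l\ne l'$, every nonempty intersection of a cell of $\mathcal C_{j^l}$ with a cell of $\mathcal C_{j^{l'}}$ has area at most $2^{-H}/J$. The intersections inside $B$ partition $B$, so $\sum_{c,c'}|c\cap c'|^2\le2^{-H}|B|/J$. The matrix in (11) therefore satisfies $\|\Gamma\|_F^2\le2^{-H}\chi/w_0^4$. This tends to zero, because $\chi\lesssim c_1^{2\kappa}\ell_n$ by (13).

By $\cosh t\le\exp(t^2/2)$, replacing $\eta$ and $\eta'$ by independent standard Gaussian vectors can only increase the right side of (11). Writing $\gamma_i$ for the singular values of $\Gamma$, we obtain for large $n$
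$$
\mathbb E_0[\mathcal L_{j^l}\mathcal L_{j^{l'}}]\le\prod_i(1-\gamma_i^2)^{-1/2}\le\exp(\|\Gamma\|_F^2)=1+o(1).
$$

Choose $c_1$ so that $\chi/w_0^4\le\frac16\log\log n$ for large $n$. By (12), the mixture $\mathcal L=H^{-1}\sum_l\mathcal L_{j^l}$ satisfies
$$
\mathbb E_0\mathcal L^2\le H^{-1}(\log n)^{1/6}+1+o(1)\to1 .
$$
Hence, for large $n$, every level-$\alpha$ test has Type II error greater than $\beta$ for some $l$ and $\eta$. For this $l$, $\rho_{n,m}(\Delta;s^l,R)\ge\|\psi\|_2\,\rho$. ∎

### B.7 Proof of Corollary 6.3

The upper bounds follow from Remark 2.1 and Theorems 4.1, 4.3 and 6.1(a) with $r=4$.

For the lower bounds, take $\tau=1$, let $q=y\mathbf 1_{\mathcal R}$ with $y=16/M^2$, and let $B=B_0$ be a dyadic square whose closure lies in $\mathcal R$. Define $f_\eta$ and $p_\eta=q+f_\eta/w$ as in Section B.5. For small $\rho$, each $p_\eta$ is a probability density on $\mathcal R$, and
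$$
\|w^2p_\eta\|_\infty\le N,\qquad\|w^2p_\eta\|_2\ge\underline w^2|\mathcal R|^{-1/2}\ge L .
$$
The same bounds hold for $q$.

The diagrams now have exactly one point, so (1) holds with $Z$ constant. Proposition 5.1 of HKK shows that every $\delta_{(b,d)}$ with $0<b<d$ is the Čech diagram of a finite subset of the circle of radius $d$. All these laws therefore belong to $\mathcal P(M,N,L)$. Formulas (11) and (12) use only that $q=y$ on $B$. Sections B.5 and B.6 then apply with $\kappa=2+a$. ∎

## C Proof for Section 5

*Proof of Proposition 5.1.* For $t>0$, consider the nerve of the closed balls of radius $t$ around the points of $\mathcal X$, each intersected with its Voronoi cell. This is the alpha complex, and its filtration has the same persistent homology as the Čech filtration (Bauer and Edelsbrunner, 2017).

The Voronoi cells are products of intervals. Several of them have a common point only if their sites are vertices of one of the $\tau$ rectangles of the ladder. A horizontal side of a rectangle enters the complex at $t=\gamma<b$, and a vertical side enters at $t=b$. Every other simplex of positive dimension contains two opposite corners of a rectangle. Its cells meet only at the center of that rectangle, so it enters at $t=\sqrt{\gamma^2+b^2}=d$.

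For $t<b$ the complex is a forest. For $b\le t<d$ it is the ladder graph, which has $\tau$ independent cycles. For $t\ge d$ it is a chain of $\tau$ solid tetrahedra glued along edges, which is contractible. The diagram is therefore $\tau\delta_{(b,d)}$. ∎
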